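\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\tw}{\tilde\omega}

\begin{document}

\title{Particle and joson exchange in a Josephson double dimer at arbitrary excitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the two slow natural frequencies of an exciton-polariton Josephson double dimer in closed form, for Josephson oscillations of any amplitude and for self-trapped motion. The result holds in mean-field theory at weak polarization coupling, for any repulsive interaction, with a controlled error. It corrects the known small-amplitude formula already at first order in the excitation. We show that as the polarization coupling tends to zero, every untrapped oscillation becomes unstable, whereas every self-trapped oscillation keeps the two polarizations locked for exponentially long times. The effect of polariton decay is solved explicitly when tunneling is the fastest process.
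\end{abstract}

\maketitle

Josephson oscillations of exciton-polaritons have been observed in disorder traps~\cite{lagoudakis10} and in coupled micropillars, where a strong pulse drives the junction into macroscopic self-trapping~\cite{abbarchi13}. Each well holds two circular polarizations, which are weakly mixed by the anisotropy of the cavity~\cite{shelykh08}. A polariton junction is therefore a pair of Bose-Hubbard dimers, with tunneling frequency $\Omega$ and interaction $U$, joined by a weak link $\omega\ll\Omega$.

Strzys and Anglin showed that such a double dimer has two slow modes, in which the dimers trade particles and Josephson excitations, or `josons'~\cite{Strzys10,Strzys12}. Khripkov, Piermarocchi, and Vardi carried this theory over to polaritons and included their decay~\cite{KPV13}. For $N$ particles and $\nu$ josons, the natural frequencies of Refs.~\cite{Strzys10,KPV13} are
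\begin{equation}
\tw_{1,2}^2\approx\frac{\tw^2+\tw_\nu^2}{2}\mp
\sqrt{\frac{(\tw^2-\tw_\nu^2)^2}{4}+\frac{\omega\omega_\nu U^2N\nu}{1+u}}~.
\label{old}
\end{equation}
Here $u=UN/\Omega$, $\tw^2=\omega(\omega+UN)$, and $\tw_\nu^2=\omega_\nu(\omega_\nu+U_\nu\nu)$, with the joson interaction $U_\nu=-U(4+u)/[4(1+u)]$ and the Bogoliubov beat frequency
\begin{equation}
\omega_\nu=\sqrt{(\Omega+\omega)(\Omega+\omega+UN)}-\sqrt{\Omega(\Omega+UN)}~.
\label{beat}
\end{equation}
Equation~(\ref{old}) rests on an expansion of each dimer about its ground state, as does the joson theory used in later work~\cite{KV14,Satpathi22}. It requires $\nu\ll N$, and does not reach large oscillations or self-trapping. A closely related problem, the modulational instability of an elongated junction, was treated by Bouchoule numerically and by a small-amplitude expansion~\cite{Bouchoule05}.

In this work we dispense with the expansion. Averaging a weak coupling over the unperturbed motion is a standard method~\cite{Ahn01}, and we find that for the double dimer it can be carried out explicitly on every oscillating orbit. The frequencies follow from one quadratic equation, Eq.~(\ref{main}), with the errors stated in Eqs.~(\ref{freq}) and (\ref{uniform}). The signs of its roots show that at weak coupling the polarizations lock if and only if the junction is self-trapped. We then include losses, and identify the terms that are missing from Eq.~(\ref{old}).

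{\bf Bose-Hubbard model and synchronized orbits.-- }
We use the four-mode Hamiltonian of Ref.~\cite{KPV13},
\begin{eqnarray}
\hat H&=&-\frac12\Big(\Omega\sum_\sigma \hat a^\dag_{\sigma,L}\hat a_{\sigma,R}
+\omega\sum_\alpha \hat a^\dag_{+,\alpha}\hat a_{-,\alpha}+{\rm H.c.}\Big)\nonumber\\
&&+\,U\sum_{\sigma,\alpha}\hat n_{\sigma,\alpha}(\hat n_{\sigma,\alpha}-1)~,
\end{eqnarray}
with polarizations $\sigma=\pm$, wells $\alpha=L,R$, and $\Omega,\omega,U>0$. Throughout we work in the mean-field limit, to which Eq.~(\ref{old}) also belongs. Measure time in units of $1/\Omega$, and set $\eps=\omega/\Omega$ and $\psi_\sigma=\sqrt{2U/\Omega}\,(a_{\sigma,L},a_{\sigma,R})^T$. Up to a global phase rotation, $i\dot\psi_\sigma=\partial\cH/\partial\psi_\sigma^*$ with
\begin{eqnarray}
\cH&=&h(\psi_+)+h(\psi_-)+\frac{\eps}{2}|\psi_+-\psi_-|^2~,\nonumber\\
h(\psi)&=&-\frac x2+\frac{u^2+z^2}{4}~.
\end{eqnarray}
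Here $u=\psi^\dag\psi$ and $(x,y,z)=\psi^\dag\bm\tau\psi$, where $\bm\tau$ are the Pauli matrices.

Any solution $\psi(t)$ of a single dimer gives an exact, linearly polarized solution $\psi_+=\psi_-=\psi$, on which $u=UN/\Omega$. The slow modes are the small departures $\psi_\pm=\psi\pm\chi$ from this synchronized orbit. They obey
\begin{equation}
i\dot\chi_\alpha=-\tfrac12(\tau_x\chi)_\alpha+(2|\psi_\alpha|^2+\eps)\chi_\alpha+\psi_\alpha^2\chi_\alpha^*~.
\label{trans}
\end{equation}
After one Josephson period $T$, $\psi$ returns to itself up to a phase. Removing the same phase from $\chi(T)$ defines a real symplectic $4\times4$ monodromy matrix $M$. We write its eigenvalues as $e^{\pm i\lambda_kT}$, with $\lambda_k\to0$ as $\eps\to0$. The natural frequencies are $\tw_k=\Omega\lambda_k$, and $\tw_k^2<0$ means exponential growth.

{\bf Mechanical equivalent and action variables.-- }
A single dimer maps exactly onto a pendulum~\cite{Kenkre86,Raghavan99,Graefe14}. Its Bloch equations are $\dot x=-zy$, $\dot y=z(1+x)$, $\dot z=-y$. If we write $1+x+iy=\rho e^{i\vartheta}$, then $\rho$ is conserved, $\dot\vartheta=z$, and
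\begin{equation}
h=\frac{u^2}{2}+\frac{1-\rho^2}{4}~,\qquad z^2=u^2-|\rho e^{i\vartheta}-1|^2~.
\label{pend}
\end{equation}
We label the orbits by $(u,\rho)$ and define
\begin{eqnarray}
&&p=u^2-(\rho-1)^2~,\qquad q=u^2-(\rho+1)^2~,\nonumber\\
&&c=u^2+\rho^2-1~,\qquad D=pq=c^2-4u^2\rho^2~,
\end{eqnarray}
so that
\begin{equation}
4\dot z^2=4\rho^2\sin^2\vartheta=(p-z^2)(z^2-q)~.
\label{zdot}
\end{equation}
Let $m=p/4\rho$, let $K$ and $E$ be the complete elliptic integrals, and let $s=\langle z^2\rangle$ be the time average of the squared imbalance. There are two families of oscillating orbits. The {\it untrapped} orbits have $|1-u|<\rho<1+u$, that is $q<0<p$. For them $z=\sqrt p\,{\rm cn}(\sqrt\rho\,t|m)$, and
\begin{equation}
T=\frac{4K(m)}{\sqrt\rho}~,\qquad s=q+4\rho\,\frac{E(m)}{K(m)}~.
\label{untrapped}
\end{equation}
The {\it self-trapped} orbits have $0<\rho<u-1$, that is $0<q<p$. For them $z=\pm\sqrt p\,{\rm dn}(\sqrt p\,t/2|m^{-1})$, and
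\begin{equation}
T=\frac{4K(m^{-1})}{\sqrt p}~,\qquad s=p\,\frac{E(m^{-1})}{K(m^{-1})}~.
\label{trapped}
\end{equation}
The only other orbits are the stationary states and the separatrix $\rho=u-1$.

The actions of the dimer are ${\bf I}=(u,j)$, where $2\pi j$ is the phase-space area enclosed by the orbit on the Bloch sphere. Since $dj=T\,dh/2\pi$ at fixed $u$,
\begin{equation}
j=\frac1{4\pi}\int_\rho^{\rho_0}\rho'\,T(u,\rho')\,d\rho'~.
\label{action}
\end{equation}
For untrapped orbits we count from the ground state, $\rho_0=1+u$, so that $f\equiv j/u=\nu/N$ is the joson fraction. For self-trapped orbits we count from the highest state, $\rho_0=0$. The conjugate angles $\bm\theta=(\theta_1,\theta_2)$ are the global phase and the phase of the Josephson oscillation.

We shall need the Hessian $\cE''$ of the energy $h=\cE(u,j)$. With $J=\partial(u,j)/\partial(u,\rho)$, the chain rule gives
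\begin{equation}
Q\equiv J^T\cE''J=h''-\frac{2\pi}{T}\,j''~,
\label{chain}
\end{equation}
where $h''={\rm diag}(1,-1/2)$ and $j''$ are Hessians in $(u,\rho)$. The entries $j_{u\rho}$ and $j_{\rho\rho}$ follow from $j_\rho=-\rho T/4\pi$.

To find $j_{uu}$, write $T=\oint d\vartheta/z$. The contour is the real circle for a self-trapped orbit, and a complex loop around both turning points for an untrapped one. In either case $z$ is single valued and nonzero on it. By Eq.~(\ref{pend}), $1/z$ solves the wave equation in the plane $\rho e^{i\vartheta}$, with $u$ as time. Integration over $\vartheta$ thus gives $\rho T_{uu}=(\rho T_\rho)_\rho$. Differentiating Eq.~(\ref{action}) twice, we obtain
\begin{equation}
j_{uu}=-\rho T_\rho/4\pi~.
\end{equation}
There is no boundary term at $\rho_0=0$. At $\rho_0=1+u$ the boundary terms in $4\pi j_{uu}$ add up to $T_0+2(1+u)\,dT_0/du$, which vanishes because $T_0\equiv T(u,1+u)=2\pi/\sqrt{1+u}$.

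It remains to differentiate $T$. Equation~(\ref{zdot}) implies $D/z^2=z^2+4\,d(\dot z/z)/dt$. As $dt=d\vartheta/z$ and $\dot z=-\rho\sin\vartheta$, the last term drops out of the contour integral, and
\begin{equation}
\oint\frac{d\vartheta}{z^3}=\frac{Ts}{D}~.
\label{inverse}
\end{equation}
Now $\partial_uz^{-1}=-u/z^3$ and $2\rho\,\partial_\rho z^{-1}=(c-z^2)/z^3$, so $T_u=-uTs/D$ and $2\rho T_\rho=T(cs/D-1)$. Equation~(\ref{chain}) becomes
\begin{eqnarray}
Q&=&\begin{pmatrix}1+A&B\\B&A\end{pmatrix},\quad A=\frac{cs-D}{4D},\quad B=-\frac{u\rho s}{2D},\nonumber\\
\det Q&=&\frac{s^2+2cs-3D}{16D}~.
\label{Q}
\end{eqnarray}

{\bf Natural frequencies at arbitrary excitation.-- }
Equation~(\ref{trans}) is the variational equation of one dimer, with $\eps|\chi|^2$ added to its quadratic Hamiltonian. We substitute $\chi=\delta\bm\theta\cdot\partial_{\bm\theta}\psi+\delta{\bf I}\cdot\partial_{\bf I}\psi$, which is a canonical change of variables, and put $\delta{\bf I}=\sqrt\eps\,{\bf P}$. Then
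\begin{eqnarray}
\delta\dot{\bm\theta}&=&\sqrt\eps\,\cE''{\bf P}+O(\eps)~,\nonumber\\
\dot{\bf P}&=&-2\sqrt\eps\,\Gamma(t)\,\delta\bm\theta+O(\eps)~,
\label{lin}
\end{eqnarray}
where $\Gamma_{ik}={\rm Re}\,(\partial_{\theta_i}\psi)^\dag\partial_{\theta_k}\psi$ has period $T$. In these variables
\begin{equation}
M=1+\sqrt\eps\,T\begin{pmatrix}0&\cE''\\-2\langle\Gamma\rangle&0\end{pmatrix}+O(\eps)~.
\end{equation}
Hence $\lambda_k^2/\eps$ tend to the eigenvalues of $2\langle\Gamma\rangle\cE''$ as $\eps\to0$.

The vector $\partial_{\theta_i}\psi$ is the flow generated by $I_i$. Therefore $\langle\Gamma\rangle=JGJ^T$, where $G$ is the averaged Gram matrix of the flows generated by $u$ and $\rho$. From $\rho^2=1+2x+u^2-z^2$, these flows are
\begin{equation}
X_u=-i\psi~,\qquad X_\rho=-\frac i\rho\,(u+\tau_x-z\tau_z)\psi~.
\end{equation}
They satisfy $|X_u|^2=|X_\rho|^2=u$ and $X_u^\dag X_\rho=(c-z^2)/2\rho$, so
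\begin{equation}
G=\begin{pmatrix}u&(c-s)/2\rho\\(c-s)/2\rho&u\end{pmatrix}.
\end{equation}
This matrix is positive definite, because the two flows are independent. Since $\langle\Gamma\rangle\cE''$ is similar to $GQ$, the limits $\Lambda_k$ of $\tw_k^2/\omega UN$ are the eigenvalues of $2GQ/u$. Taking the trace and the determinant, we arrive at
\begin{equation}
\Lambda^2-\Big(1+\frac{s^2}{D}\Big)\Lambda
+\frac{(2cs-s^2-D)(s^2+2cs-3D)}{16u^2\rho^2D}=0~,
\label{main}
\end{equation}
with $s$ given by Eq.~(\ref{untrapped}) or (\ref{trapped}). The roots are real, as $GQ$ is similar to a symmetric matrix. They are also distinct. Equal roots would require $Q\propto G^{-1}$, but the diagonal entries of $G^{-1}$ are equal and those of $Q$ are not. We order them as $\Lambda_1<\Lambda_2$.

To bound the error, note that $(M-1)^2=0$ at $\eps=0$. The matrix $L=T^{-1}\ln M$ is thus analytic in $\eps$ near zero and in the orbit parameters, and $L^2$ vanishes at $\eps=0$. It follows that
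\begin{equation}
W=-\frac{L^2+\eps^2}{\eps u}
\end{equation}
is analytic. Its eigenvalues are $\ell_k=(\lambda_k^2-\eps^2)/\eps u$, each occurring twice. Their sum ${\rm tr}\,W/2$ and their sum of squares ${\rm tr}\,W^2/2$ are real analytic, and at $\eps=0$ they take the distinct real values $\Lambda_k$. Each $\ell_k$ is therefore real analytic, and
\begin{equation}
\tw_k^2=\omega UN\,[\Lambda_k+O(\eps)]~,
\label{freq}
\end{equation}
uniformly on compact subsets of either family of orbits.

Two limits of the untrapped family will be used below. Near the ground state we have $q\approx-4(1+u)$, $c\approx2u(1+u)$, $s\approx p/2$, and $f\approx p\sqrt{1+u}/4u^2$, so that
\begin{eqnarray}
\Lambda_1&=&-\frac{(2+u)(6+u)}{4(1+u)^{3/2}}\,f+O(f^2)~,\nonumber\\
\Lambda_2&=&1+\frac{3+2u}{(1+u)^{3/2}}\,f+O(f^2)~.
\label{smallf}
\end{eqnarray}
For $u\to0$ at fixed $f$ we have $p\approx4u^2f(1-f)$, $q\to-4$, $c\to0$, and $s\approx p/2$, so that
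\begin{equation}
\Lambda_{1,2}=\tfrac12\Big[1\mp\sqrt{1+12f(1-f)}\Big]~.
\label{smallu}
\end{equation}

{\bf Matching to the Bogoliubov modes.-- }
When $u$ or $f$ is as small as $\eps$, which is the case in Ref.~\cite{KPV13}, the error in Eq.~(\ref{freq}) competes with the leading term. A sharper formula covers this range as well. Every untrapped orbit passes through a point $(x,y,z)=u(\cos\zeta,\sin\zeta,0)$ with $0<\zeta<\pi$, where $\rho^2=1+u^2+2u\cos\zeta$. The period (\ref{untrapped}), the spinor $\psi/\sqrt u$, and the coefficients of Eq.~(\ref{trans}) are analytic in $(u,\zeta)$, also at $u=0$ and at $\zeta=0$. At $u=0$, $M$ is multiplication by $e^{-2\pi i\eps}$, and $L^2=-\eps^2$. Hence $W$ is analytic on both edges. By Eqs.~(\ref{smallf}) and (\ref{smallu}) the roots stay distinct there, so the $\ell_k(\eps,u,\zeta)$ are analytic too.

Consider the remainder
\begin{eqnarray}
R_k&=&\ell_k(\eps,u,\zeta)-\ell_k(0,u,\zeta)\nonumber\\
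&&-\,\ell_k(\eps,u,0)+\ell_k(0,u,0)~.
\end{eqnarray}
It has three properties: (i) It vanishes at $\eps=0$. (ii) It vanishes at $\zeta=0$, and it is even in $\zeta$ because $\pm\zeta$ lie on the same orbit. (iii) It vanishes at $u=0$. To see this, factor $e^{-i\eps t}$ out of $\chi$. Then $\eps$ survives only in the last term of Eq.~(\ref{trans}), which is of order $u$. That term connects the distinct multipliers $e^{\mp2\pi i\eps}$, so it does not shift them at first order in $u$. Thus $\ell_k(\eps,0,\zeta)=2\partial_u\lambda_k|_{u=0}$ is independent of $\eps$.

By analyticity, $R_k=O(\eps u\zeta^2)$. This is $O(\eps uf)$, since Eq.~(\ref{action}) and $T\geq T_0$ give $f\geq T_0(1-\cos\zeta)/4\pi$. Finally, at $\zeta=0$ Eq.~(\ref{trans}) is the Bogoliubov problem of the ground state. Its frequencies, reduced modulo $\Omega\sqrt{1+u}$, are exactly $\omega_\nu$ and $\tw$. We conclude that
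\begin{eqnarray}
\tw_1^2&=&\omega_\nu^2+\omega UN\,[\Lambda_1+O(\eps uf)]~,\nonumber\\
\tw_2^2&=&\omega^2+\omega UN\,[\Lambda_2+O(\eps uf)]~,
\label{uniform}
\end{eqnarray}
for small $\eps$, uniformly on compact subsets of $u\geq0$, $0\leq\zeta<\pi$. The ratio $UN/\omega$ is unrestricted.

{\bf Stability and self-trapping.-- }
Because $G$ is positive definite, $\Lambda_{1,2}$ have the same signs as the eigenvalues of $Q$. On an untrapped orbit, $D<0$, $0<s<p$, and $c-q=2\rho(\rho+1)>0$. Thus $cs>qs>D$, which gives $s^2+2cs-3D>0$ and $\det Q<0$. On a self-trapped orbit, $D>0$ and $c>\sqrt D$. Equation~(\ref{inverse}) now reads $\langle z^{-2}\rangle=s/D$, so the inequality $\langle z^2\rangle\langle z^{-2}\rangle\geq1$ gives $s\geq\sqrt D$. Thus $A>0$ and $\det Q>0$. In summary,
\begin{equation}
\begin{array}{ll}
\Lambda_1<0<\Lambda_2\quad&\mbox{on every untrapped orbit,}\\[2pt]
0<\Lambda_1<\Lambda_2&\mbox{on every self-trapped orbit.}
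\end{array}
\label{signs}
\end{equation}

Every untrapped oscillation is therefore unstable at sufficiently small $\omega$, with growth rate asymptotic to $\sqrt{\omega UN|\Lambda_1|}$. Periodic exchange of a small joson imbalance needs a minimal coupling. On the compact sets above, $|\Lambda_1|/f$ is bounded and bounded away from zero. For small $uf$, Eq.~(\ref{uniform}) then places the threshold at
\begin{equation}
\omega_c=\frac{4(1+u)}{(2+u)^2}\,UN|\Lambda_1|\,[1+O(uf)]~.
\label{threshold}
\end{equation}

Self-trapped orbits are stable beyond the linear approximation. Let both dimers be close to the same such orbit, and write ${\bf I}_\pm=\bar{\bf I}\pm\mu{\bf P}$ and $\bm\theta_\pm=\bar{\bm\theta}\pm\bm\eta/2$, with $\mu=\sqrt\eps$. The symplectic form is $2\,d\bar{\bf I}\wedge d\bar{\bm\theta}+\mu\,d{\bf P}\wedge d\bm\eta$, and
\begin{equation}
\cH=2\cE(\bar{\bf I})+\mu^2\,[{\bf P}\cdot\cE''{\bf P}+V]+O(\mu^3)~,
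\end{equation}
where $V=\frac12|\psi(\bar{\bf I},\bm\theta_+)-\psi(\bar{\bf I},\bm\theta_-)|^2$. The particle number $\bar u$ is conserved. Since $\partial_j\cE=2\pi/T\neq0$, energy conservation can be solved in the form $2\bar j={\rm const}-\mu^2\cK({\bf P},\bm\eta,\bar\theta_2;\mu)$, with $\cK$ analytic. With $\bar\theta_2$ as time, $({\bf P},\bm\eta)$ evolve under the Hamiltonian $\mu\cK$. The time average of $\cK$ is
\begin{equation}
\frac{T}{2\pi}\Big[{\bf P}\cdot\cE''{\bf P}+\tfrac12\bm\eta\cdot\langle\Gamma\rangle\bm\eta\Big]+O(|\bm\eta|^4)+O(\mu)~,
\label{Kbar}
\end{equation}
and both quadratic forms are positive definite.

We now use Neishtadt's theorem~\cite{Neishtadt84}. If $\cK$ is periodic in time, and is analytic and bounded in a fixed complex neighborhood of its domain, then a periodic canonical transformation within $O(\mu)$ of the identity turns $\mu\cK$ into $\mu\cK_*$ plus a remainder. Here $\cK_*$ is time independent and within $O(\mu)$ of the average of $\cK$, while the remainder and its gradient are $O(e^{-C/\mu})$ for some $C>0$. As long as $r^2=|{\bf P}|^2+|\bm\eta|^2$ stays small, $\cK_*$ can thus change only at an exponentially small rate. By Eq.~(\ref{Kbar}), $\cK_*$ is comparable to $r^2$ up to $O(\mu)$. For small $r(0)$ and $\eps$ it follows that
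\begin{equation}
r^2(t)\leq C_1\big[r^2(0)+\sqrt\eps\,\big]\quad\mbox{for}\quad |t|\leq e^{C_2/\sqrt\eps}~,
\label{lock}
\end{equation}
with positive constants that depend only on the orbit. In the absence of losses, both the global phases and the Josephson phases of the two polarizations remain locked over this time.

{\bf Polariton decay.-- }
We return to physical time units. Radiative decay at a rate $\gamma$ adds $-\gamma\psi_\sigma/2$ to $\dot\psi_\sigma$, so that $N(t)=N(0)e^{-\gamma t}$. The normalized spinors $\psi_\sigma/\sqrt{u(t)}$ then obey exactly the lossless equations, with a decaying interaction $u(t)=UN(t)/\Omega$. We follow the normalized particle and joson imbalances between the polarizations, ${\bf d}=(\Delta N,\Delta\nu)/N=\delta{\bf I}/u$.

First let $u$ be of order one and $\gamma/\Omega=O(\sqrt\eps)$. Consider $O(1/\sqrt\eps)$ Josephson periods, during which the orbit stays in a compact subset of one family. The time dependence of the action-angle variables adds a term $O(\gamma/\Omega)$ to the dimer Hamiltonian. Two steps of canonical averaging push its angle dependence to third order in $\gamma/\Omega$. They change the variables by $O(\gamma/\Omega)$, which removes from ${\bf d}$ a ripple at the Josephson frequency. All new terms in Eq.~(\ref{lin}), written for the normalized actions, are then $O(\eps)$, and $j/u$ is constant to $O(\sqrt\eps)$. Averaging over the fast phase gives
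\begin{equation}
\frac{d}{dt}\Big(u\langle\Gamma\rangle^{-1}\dot{\bf d}\Big)+2\omega UN(t)\,\cE''\,{\bf d}=0~,
\label{slow}
\end{equation}
with a relative error $O(\sqrt\eps)$. The instantaneous frequencies of this equation are those of Eq.~(\ref{freq}).

In the regime of Ref.~\cite{KPV13}, where $UN(0)$, $\omega$, and $\gamma$ are comparable and much smaller than $\Omega$, the motion can be found explicitly. In the rotating basis of the even and odd orbitals, with normalized populations $n_1$ and $n_2$, the interaction energy per particle of a dimer is $UN(t)(n_1^2+n_2^2+4n_1n_2)/4$ plus terms oscillating as $e^{\pm2i\Omega t}$. One integration by parts bounds the contribution of the latter by $O(UN(0)/\Omega)$. The linear coupling $\omega$ is unitary and $\int_0^\infty UN\,dt=UN(0)/\gamma$ is finite, so Gronwall's inequality keeps the error of this order for all $t\geq0$. Linearizing the remaining terms about $n_1=1-f$, $n_2=f$, with conjugate phases $\phi_k$, we find
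\begin{eqnarray}
\delta\dot n_k&=&-2\omega n_k\,\delta\phi_k~,\nonumber\\
\delta\dot\phi_k&=&\frac{\omega\,\delta n_k}{2n_k}+\frac{UN(t)}{2}(\delta n_k+2\delta n_{3-k})~.
\end{eqnarray}
For ${\bf d}=(\delta n_1+\delta n_2,\delta n_2)$ this reads
\begin{equation}
\ddot{\bf d}+\omega^2{\bf d}+\omega UN(t)\begin{pmatrix}1+f&1-2f\\2f&-f\end{pmatrix}{\bf d}=0~.
\end{equation}
The matrix is constant, with the eigenvalues (\ref{smallu}) and the eigenvectors $(\Lambda_k+f,2f)$. The amplitude $\xi_k$ along each eigenvector is
\begin{equation}
\xi_k={\rm Re}\Big[b_k\,e^{-i\omega t}\,{}_0F_1\Big(1+\frac{2i\omega}{\gamma};-\frac{\Lambda_k\omega UN(t)}{\gamma^2}\Big)\Big],
\label{bessel}
\end{equation}
where $b_k$ is a complex constant. This is verified by inserting the Bessel series ${}_0F_1(\beta;v)=\sum_n v^n/[n!\,(\beta)_n]$. It holds also when the mode starts out unstable and is stabilized by the decay.

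When $\tw_k(t)$ is real and changes little in one period, the WKB envelope of $\xi_k$ is proportional to $\tw_k(t)^{-1/2}$. This factor is absent from the rule $\tw_k\to\tw_k(t)-i\gamma$ of Ref.~\cite{KPV13}. For the parameters of that work, $UN(0)=\omega=50\,\mu$eV and $f=0.04$, Eq.~(\ref{smallu}) gives $\Lambda_1\approx-0.10$ and $\Lambda_2\approx1.10$. The normalized amplitude of the faster mode then grows by $(1+\Lambda_2)^{1/4}\approx1.2$ during the decay. The threshold is $\omega_c\approx5\,\mu$eV, in accord with the stable oscillations reported there.

{\bf Comparison with earlier results.-- }
For $\omega\to0$ and to first order in $f$, Eq.~(\ref{old}) corresponds to
\begin{equation}
\Lambda_1=-\frac{(2+u)(8+u)}{8(1+u)^{3/2}}f~,\quad
\Lambda_2=1+\frac{2+u}{2(1+u)^{3/2}}f~.
\end{equation}
The exact shifts (\ref{smallf}) are larger by a factor between $3/2$ and $2$ for the slower mode, and between $3$ and $4$ for the faster one.

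The first discrepancy is a lost factor of two. The single-dimer energy in Eq.~(6) of the arXiv version of Ref.~\cite{Strzys10} contains $U_\nu\nu_\sigma^2$, in agreement with our Eq.~(\ref{Q}), but the effective Hamiltonian in Eq.~(9) there has half this coefficient. Doubling $U_\nu$ in Eq.~(\ref{old}) restores $\Lambda_1$ to first order. The second discrepancy comes from two omitted effects. The weak link couples the particle phase to the joson phase through $\langle\Gamma_{12}\rangle=j$, and the Josephson frequency $\sqrt{1+u}$ is not linear in the particle number. These add $2f/\sqrt{1+u}$ and $-uf/[2(1+u)^{3/2}]$ to $\Lambda_2$, which is exactly the difference.

Published numerical work provides an independent check. Equation~(\ref{trans}) also governs a perturbation of an elongated junction, with $\omega$ replaced by its kinetic energy. For $u\gg1$ and small phase amplitude $\zeta$, we have $f\approx\zeta^2/(4\sqrt u)$ and $\Lambda_1\approx-\zeta^2/16$. Equation~(\ref{uniform}) then predicts $\omega_c=0.25\,\zeta^2\Omega$ and a maximal growth rate $0.0625\,\zeta^2\Omega\sqrt u$. In our variables, the fits in Eqs.~(19) and (18) of Ref.~\cite{Bouchoule05} give the coefficients $0.235$ and $0.061$. Equation~(\ref{old}) would give $0.125$ and $0.031$.

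A last check is deep self-trapping, $u\to\infty$ at fixed $|z|/u$. There $s\approx\sqrt D\approx z^2$ and $\rho^2\approx u^2-z^2$, and Eq.~(\ref{main}) gives $\Lambda_{1,2}=1\mp|z|/u$. The squared frequencies become $2\omega UN_\alpha$, where $N_\alpha$ is the population of well $\alpha$. These are the intrinsic Josephson oscillations~\cite{shelykh08} of two isolated wells.

{\bf Conclusion.-- }
One quadratic equation gives the slow modes of the polariton double dimer from the ground state to deep self-trapping. The dimer energy is convex in its actions on the self-trapped side of the separatrix and is a saddle on the other side, and this decides whether a weak anisotropy can hold the polarization of an oscillating junction. The results are asymptotic in $\omega/\Omega$, and they are not uniform at the separatrix, where the Josephson period diverges. Quantum fluctuations, and the interaction between opposite polarizations, remain to be included.

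\end{document}
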